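\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the continuity of attractors under a rapidly
oscillating Lipschitz deformation of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Arag\~ao, Arrieta and Bruschi on
reaction-diffusion equations with nonlinear boundary conditions in domains whose
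boundaries oscillate rapidly with bounded slope. The theorem states that the
attractors are upper semicontinuous in $H^1$, and continuous if the limit equilibria
are hyperbolic. Energy estimates show that the time-one maps converge uniformly on
bounded sets of a fixed $L^2$ space. Schauder's theorem then produces backward orbits
of the perturbed problems near those of the limit problem. Only the limit equation is
linearized, and neither fractional power spaces, spectral convergence nor invariant
manifolds are needed. One of the original geometric hypotheses is not used.

\medskip
\noindent\textit{keywords}: reaction-diffusion equation; nonlinear boundary
conditions; oscillating boundary; global attractor; inverse shadowing.
\end{abstract}

\section{Introduction}

This paper deals with the long-time behavior of the problems
\begin{equation}\label{perturbed}
\begin{cases}
u_t-\Delta u+u=f(x,u) & \text{in }\Omega_\eps\times(0,\infty),\\
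\partial_n u=g(x,u) & \text{on }\partial\Omega_\eps\times(0,\infty),
\end{cases}
\end{equation}
where the bounded domains $\Omega_\eps\subset\R^N$, $N\ge2$, $0<\eps\le\eps_0$,
approach a domain $\Omega=\Omega_0$. In local charts, $\partial\Omega_\eps$ is a graph
over $\partial\Omega$ whose height tends to zero and whose slope stays bounded. The
slope need not tend to zero, so $\partial\Omega_\eps$ may carry more area than
$\partial\Omega$ in the limit. The limiting ratio of areas is a function
$\gamma\in L^\infty(\partial\Omega)$, and the limit problem is
\begin{equation}\label{limit}
\begin{cases}
u_t-\Delta u+u=f(x,u) & \text{in }\Omega\times(0,\infty),\\
\partial_n u=\gamma(x)g(x,u) & \text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}

Following \cite{AB,AAB}, we fix a bounded linear extension operator
$P:H^1(\Omega)\to H^1(\R^N)$ and compare functions on different domains through
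$$
E_\eps:H^1(\Omega)\to H^1(\Omega_\eps),\qquad E_\eps u=(Pu)|_{\Omega_\eps},
\qquad \|E_\eps\|\le\|P\|.
$$
For subsets of a normed space $X$, write
$\dist_X(A,B)=\sup_{a\in A}\inf_{b\in B}\|a-b\|_X$. An \emph{attractor} in $X$ is a
compact invariant set which attracts every bounded set in this semidistance.

\begin{definition}
A family of sets $\A_\eps\subset H^1(\Omega_\eps)$, $0\le\eps\le\eps_0$, is
$E$-upper semicontinuous at $\eps=0$ if
$\dist_{H^1(\Omega_\eps)}(\A_\eps,E_\eps\A_0)\to0$ as $\eps\to0$. It is $E$-lower
semicontinuous if $\dist_{H^1(\Omega_\eps)}(E_\eps\A_0,\A_\eps)\to0$, and
$E$-continuous if both properties hold.
\end{definition}

The result to be proved is the main theorem of Arag\~ao, Arrieta and Bruschi
\cite{AAB}.

\begin{theorem}\label{main}
Let the domains satisfy {\bf(H)} and {\bf(F)} of Subsection \ref{domains}, and let
$f$ and $g$ satisfy {\bf(N)} of Subsection \ref{equations}. Then \eqref{perturbed} has
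an attractor $\A_\eps$ in $H^1(\Omega_\eps)$ for every $\eps\in(0,\eps_0]$, and
\eqref{limit} has an attractor $\A_0$ in $H^1(\Omega)$. Furthermore:

\smallskip
\noindent(i) The family $\{\A_\eps\}$ is $E$-upper semicontinuous at $\eps=0$.

\smallskip
\noindent(ii) If all equilibria of \eqref{limit} are hyperbolic, it is also $E$-lower
semicontinuous, and hence $E$-continuous, at $\eps=0$.
\end{theorem}

In \cite{AAB} there is a further hypothesis, called {\bf(I)}, on a family of interior
approximations of $\Omega$. We do not need it.

The proof in \cite{AAB} builds on the elliptic theory of Arrieta and Bruschi \cite{AB}
and on the abstract scheme of Carvalho and Piskarev \cite{CP}, which compares the
equilibria, linearizations and local unstable manifolds of the two problems. To enter
that scheme, the authors construct extension operators on fractional spaces of negative
order, prove the convergence of the resolvents, the nonlinearities and their
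derivatives, and identify two notions of convergence.

Our argument rests on two observations. First, both problems are gradient flows of
semiconvex energies in $L^2$. Their solutions converge by weak compactness, and one
monotonicity inequality improves the convergence to $H^1$. Second, lower semicontinuity
only requires the \emph{existence} of a bounded backward orbit of \eqref{perturbed}
near a given one of \eqref{limit}. Since uniqueness is irrelevant, Schauder's theorem
can replace the contraction principle, and uniform convergence of the time-one maps is
enough. We never have to study the equilibria of \eqref{perturbed} or differentiate its
flow.

Several of the ingredients are known. The uniform estimates and the limits of boundary
integrals in Subsection \ref{traces} are essentially those of \cite{AB}; we prove what
we use. The argument for upper semicontinuity is the classical one of Hale, Lin and
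Raugel \cite{HLR}. The reduction of lower semicontinuity to a neighborhood of the
equilibria comes from Hale and Raugel \cite{HR}. Lemma \ref{shadow} is a local,
one-sided form of \emph{inverse shadowing}, see Corless and Pilyugin \cite{CoP}. The
idea of treating merely continuous perturbations of a hyperbolic map by a topological
fixed point theorem belongs to the theory of bi-shadowing of Diamond, Kloeden, Kozyakin
and Pokrovskii \cite{DKKP}; see \cite{ADKKP} for infinite dimensions. Shadowing has been
used to compare attractors of Morse--Smale systems in \cite{AS,ACT}. What we contribute
is the reduction of Theorem \ref{main} to this local lemma and to elementary estimates.

Among related results, Arrieta and Carvalho \cite{AC} derive the continuity of
attractors from spectral convergence for homogeneous Neumann conditions. Nonlinear
boundary conditions are treated by a change of variables in \cite{PP,BPP}, for
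deformations that are small in $C^2$ or $C^1$. Lorenzi and Pereira \cite{LP} extend
that method to an oscillating deformation of the square, where a factor like $\gamma$
appears. Recently, Pereira \cite{Pe} used uniform extension operators and Mosco
convergence to obtain upper semicontinuity in $H^s$, $s<1$, for homogeneous Neumann
conditions on Jones domains.

Section \ref{setting} contains the hypotheses, the textbook results that we quote, the
fixed point lemma and the geometric estimates. In Section \ref{semigroups} we construct
the attractors and check the two hypotheses of the lemma. Theorem \ref{main} is deduced
in Section \ref{continuity}.

\section{General setting and preliminary results}\label{setting}

Subsections \ref{domains} and \ref{equations} describe the domains and the equations,
and Subsection \ref{known} lists the quoted results. The dynamical argument is isolated
in Subsection \ref{approach}, and all the work in local charts is done in Subsection
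\ref{traces}.

\subsection{Setting of the domains}\label{domains}

Each $\Omega_\eps$, $0\le\eps\le\eps_0$, is a bounded smooth domain; Lipschitz
regularity will be enough. Put $Q_k=(-1,1)^k$. The hypotheses, taken from
\cite{AB,AAB}, are as follows.

\begin{description}
\item[(H)] (i) Every compact subset of $\Omega$ lies in $\Omega_\eps$ for small $\eps$.

(ii) There are open sets $U_0,\dots,U_m$, with $\overline U_0\subset\Omega$, whose union
$U$ contains every $\overline\Omega_\eps$, $0\le\eps\le\eps_0$. For $1\le i\le m$ there
are bi-Lipschitz maps $\Phi_i$ of $Q_N$ onto $U_i$ and Lipschitz functions
$\rho_{i,\eps}:Q_{N-1}\to(-1,1)$, with $\rho_{i,0}=0$, such that
$$
U_i\cap\Omega=\Phi_i(Q_{N-1}\times(-1,0)),\qquad
U_i\cap\partial\Omega_\eps=\phi_{i,\eps}(Q_{N-1}),
$$
where $\phi_{i,\eps}(x')=\Phi_i(x',\rho_{i,\eps}(x'))$. Moreover,
$\delta_\eps:=\max_i\|\rho_{i,\eps}\|_{L^\infty}\to0$ as $\eps\to0$.

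\item[(F)] (i) The norms $\|\nabla\rho_{i,\eps}\|_{L^\infty}$ are bounded uniformly in
$\eps$.

(ii) As $\eps\to0$, the surface Jacobians $J_{N-1}\phi_{i,\eps}$ converge weakly in
$L^1(Q_{N-1})$ to functions $\gamma_i\in L^\infty(Q_{N-1})$.
\end{description}

The function $\gamma$ is defined by $\gamma\circ\phi_{i,0}=\gamma_i/J_{N-1}\phi_{i,0}$.
It is bounded and nonnegative. The definitions agree on overlapping charts, because
$\int_{\partial\Omega_\eps}\zeta\,d\sigma\to\int_{\partial\Omega}\zeta\gamma\,d\sigma$
for $\zeta\in C_c(U_i)$, and the left side does not depend on the chart.

\subsection{Setting of the equations and hypotheses on $f$ and $g$}\label{equations}

As in \cite{AAB}, we assume:
\begin{description}
\item[(N)] The functions $f,g:U\times\R\to\R$ are continuous, and $C^2$ in the second
variable. They are bounded, together with their first two derivatives in that variable,
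by a constant $K$.
\end{description}

Fix a ball $D\supset\overline U$. Let $H=L^2(D)$, with norm $\|\cdot\|$ and inner
product $(\cdot,\cdot)$, and let $V_\eps=H^1(\Omega_\eps)$. We regard $L^2(\Omega_\eps)$
as a subspace of $H$ through extension by zero.

To treat the two nonlinearities together, let $\nu_\eps$ be the measure on
$\overline\Omega_\eps$ which equals $dx$ in $\Omega_\eps$ and, on the boundary, equals
$d\sigma$ if $\eps>0$ and $\gamma\,d\sigma$ if $\eps=0$. Let $F_\eps(u)$ stand for
$f(x,u)$ at points of $\Omega_\eps$ and for $g(x,u)$ at points of $\partial\Omega_\eps$,
and let $F_\eps'(u)$ be its derivative in $u$. Define $B_\eps:V_\eps\to V_\eps'$ by
$$
\langle B_\eps u,\psi\rangle=\int_{\Omega_\eps}(\nabla u\cdot\nabla\psi+u\psi)
-\int F_\eps(u)\psi\,d\nu_\eps .
$$
Functions of $H^1(D)$ are restricted to $\Omega_\eps$ when they appear in this formula.

A \emph{solution} with initial datum $\xi\in H$, of \eqref{perturbed} if $\eps>0$ and of
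\eqref{limit} if $\eps=0$, is a function $u$ which belongs to $L^2(0,T;V_\eps)$ for all
$T$ and satisfies
\begin{equation}\label{weak}
(u(t),\psi)+\int_0^t\langle B_\eps u(s),\psi\rangle\,ds=\int_{\Omega_\eps}\xi\psi,
\qquad t>0,\ \psi\in V_\eps .
\end{equation}
We shall see that it exists and is unique, and we write $S_\eps(t)\xi=u(t)$. The mild
solutions in $C([0,T];V_\eps)$ considered in \cite{AAB} satisfy \eqref{weak}, so the
restriction of $S_\eps(t)$ to $V_\eps$ is the semigroup of that paper.

An \emph{equilibrium} of \eqref{limit} is an $e\in V_0$ with $B_0e=0$. Its linearization
is the symmetric operator $L:V_0\to V_0'$ given by
\begin{equation}\label{L}
\langle Lw,\psi\rangle=\int_\Omega(\nabla w\cdot\nabla\psi+w\psi)
-\int F_0'(e)w\psi\,d\nu_0 .
\end{equation}
The spectrum of $L$ is real and discrete, and $e$ is \emph{hyperbolic} when $0$ is not
an eigenvalue.

\subsection{Known results}\label{known}

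Besides the spectral theorem and the usual facts about Sobolev spaces on a fixed
Lipschitz domain, we quote four results. None of them concerns perturbations.

\medskip\noindent
{\bf Gradient flows} \cite[Theorem 3.6 and Proposition 3.12]{Br}. Let $X$ be a real
Hilbert space, let $\varphi:X\to(-\infty,\infty]$ be convex and lower semicontinuous
with dense domain, and let $\lambda\ge0$. For each $\xi\in X$ there is
$u\in C([0,\infty);X)\cap H^1_{\rm loc}((0,\infty);X)$ with $u(0)=\xi$ and
$\lambda u-u'\in\partial\varphi(u)$ a.e. The function $\varphi(u)$ is locally absolutely
continuous on $(0,\infty)$, with derivative $(\lambda u-u',u')_X$.

\medskip\noindent
{\bf Chain rule} \cite[Chapter II, Lemma 3.2]{Te}. If $V\subset X\subset V'$ is a
Hilbert triple, $u\in L^2(0,T;V)$ and $u'\in L^2(0,T;V')$, then $u\in C([0,T];X)$ and
$\frac{d}{dt}\|u\|_X^2=2\langle u',u\rangle$.

\medskip\noindent
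{\bf Existence of attractors} \cite[Chapter I, Theorem 1.1]{Te}. A semigroup of
continuous maps of a Banach space has an attractor if some bounded set absorbs all
bounded sets and the time-one map takes bounded sets to precompact sets.

\medskip\noindent
{\bf Schauder's theorem} \cite[Corollary 11.2]{GT}. A continuous map of a nonempty
closed convex subset of a Banach space into itself has a fixed point if its image is
precompact.

\subsection{The approach to lower semicontinuity}\label{approach}

A \emph{backward orbit} of a map $T:H\to H$ is a sequence $(z_k)_{k\le0}$ with
$z_k=Tz_{k-1}$ for all $k\le0$. Let $N_r(e)$ be the closed ball in $H$ of radius $r$
about $e$. We consider the following conditions on maps $T_\eps:H\to H$ and a point
$e\in H$.

\begin{description}
\item[{[C1]}] Each $T_\eps$ is continuous and takes bounded sets to precompact sets, and
$T_\eps\to T_0$ uniformly on bounded sets as $\eps\to0$.

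\item[{[C2]}] There are a compact self-adjoint operator $\Lambda\ge0$ on $H$, which does
not have $1$ as an eigenvalue, and a function $\omega$ with $\omega(r)\to0$ as $r\to0$,
such that
$$
\|T_0\xi-T_0\eta-\Lambda(\xi-\eta)\|\le\omega(r)\|\xi-\eta\|,
\qquad \xi,\eta\in N_r(e).
$$
\end{description}

\begin{lemma}\label{shadow}
Under {\bf[C1]} and {\bf[C2]} there is $r>0$ with the following property. For every
backward orbit $(z_k)$ of $T_0$ in $N_r(e)$ and all small $\eps$, there is a backward
orbit $(z_k^\eps)$ of $T_\eps$, and $\sup_k\|z_k^\eps-z_k\|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $\Lambda$
with eigenvalue greater than $1$. There is $\kappa<1$ which bounds the norm of $\Lambda$
on $\ker\Pi$ and the norm of $\Lambda^{-1}$ on the range of $\Pi$. Put $M=2/(1-\kappa)$.
For a bounded sequence $h=(h_k)_{k\le0}$ in $H$, define
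\begin{equation}\label{green}
w_k=\sum_{j\le k}\Lambda^{k-j}(I-\Pi)h_j-\sum_{k<j\le0}\Lambda^{k-j}\Pi h_j .
\end{equation}
Then $w_k=\Lambda w_{k-1}+h_k$ and $\sup_k\|w_k\|\le M\sup_k\|h_k\|$.

Choose $r$ with $M\omega(2r)\le1/2$. Let
$d_\eps=\sup_{\xi\in N_{2r}(e)}\|T_\eps\xi-T_0\xi\|$, and take $\eps$ so small that
$2Md_\eps\le r$. The set $\mathcal K=\{h:\sup_k\|h_k\|\le2d_\eps\}$ is closed and convex
in the Banach space of sequences with norm $\sum_{k\le0}2^k\|h_k\|$, and its topology is
that of coordinatewise convergence. For $h\in\mathcal K$, with $w$ given by
\eqref{green}, set
$$
\Gamma(h)_k=T_\eps(z_{k-1}+w_{k-1})-T_0z_{k-1}-\Lambda w_{k-1}.
$$
Since $\|w_{k-1}\|\le2Md_\eps\le r$, we have
$$
\|\Gamma(h)_k\|\le d_\eps+\omega(2r)\,2Md_\eps\le2d_\eps .
$$
Thus $\Gamma$ maps $\mathcal K$ into itself. It is continuous, because the series
\eqref{green} converges uniformly on $\mathcal K$. Its image is precompact, because the
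$k$-th coordinate stays in the precompact set $T_\eps(N_{2r}(e))-z_k-\Lambda(N_r(0))$.

By Schauder's theorem, $\Gamma$ has a fixed point. For that point, the identity
$w_k=\Lambda w_{k-1}+\Gamma(h)_k$ reads $z_k+w_k=T_\eps(z_{k-1}+w_{k-1})$. So
$z_k^\eps=z_k+w_k$ is a backward orbit of $T_\eps$, and $\|z_k^\eps-z_k\|\le2Md_\eps$.
\end{proof}

We will apply the lemma to $T_\eps=S_\eps(1)$.

\subsection{Uniform extensions, traces and boundary integrals}\label{traces}

\begin{lemma}\label{geometry}
As $\eps\to0$, $|\Omega_\eps\triangle\Omega|\to0$. There are $\eps_1,C>0$ and, for
$0\le\eps\le\eps_1$, linear extension operators $P_\eps:V_\eps\to H^1(D)$ such that, for
all $v\in V_\eps$,
\begin{gather}
\|P_\eps v\|\le C\|v\|,\qquad \|P_\eps v\|_{H^1(D)}\le C\|v\|_{V_\eps},
\label{extension}\\
\int v^2\,d\nu_\eps\le C\|v\|\,\|v\|_{V_\eps},\qquad
\nu_\eps(\overline\Omega_\eps)\le C.\label{trace}
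\end{gather}
\end{lemma}

\begin{proof}
For small $\eps$ we have $\delta_\eps<1/2$, and $\Omega_\eps$ contains $\overline U_0$
and the points $\Phi_i(0,-1/2)$. The images under $\Phi_i$ of the regions below and
above the graph of $\rho_{i,\eps}$ are connected and miss $\partial\Omega_\eps$. Hence
the first lies in $\Omega_\eps$. The second lies outside, since $\Omega_\eps$ is on one
side of its boundary. It follows that
$$
\Omega_\eps\triangle\Omega\subset\bigcup_{i=1}^m
\Phi_i(Q_{N-1}\times[-\delta_\eps,\delta_\eps]).
$$
This set has measure $O(\delta_\eps)$ and lies within distance $O(\delta_\eps)$ of
$\partial\Omega$. Fix $\chi_i\in C_c^\infty(U_i)$, $0\le i\le m$, with sum $1$ near
$\overline\Omega$. For small $\eps$, their sum is $1$ on $\overline\Omega_\eps$ too.

By {\bf(F)}(i), the maps
$\Phi_{i,\eps}(x',s)=\Phi_i(x',s+(1-|s|)\rho_{i,\eps}(x'))$ of $Q_N$ onto $U_i$ are
bi-Lipschitz uniformly in small $\eps$. They send $Q^-=Q_{N-1}\times(-1,0)$ onto
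$U_i\cap\Omega_\eps$. Define $v_i$ on $U_i$ by reflection,
$v_i(\Phi_{i,\eps}(x',s))=v(\Phi_{i,\eps}(x',-|s|))$. Then
$P_\eps v=\chi_0v+\sum_{i\ge1}\chi_iv_i$ extends $v$ and satisfies \eqref{extension}.

For $w=v\circ\Phi_{i,\eps}$ we have
$$
\int_{Q_{N-1}}w(x',0)^2\,dx'=\int_{Q^-}\partial_s\big((1+s)w^2\big)
\le3\|w\|_{L^2(Q^-)}\|w\|_{H^1(Q^-)} .
$$
As $\gamma$ and the Jacobians $J_{N-1}\phi_{i,\eps}$ are uniformly bounded, summing over
$i$ gives the first inequality in \eqref{trace}. The second is the case $v=1$.
\end{proof}

From now on $\eps_n$ denotes a sequence in $[0,\eps_1]$ which tends to $0$; the value
$\eps_n=0$ is allowed. By Lemma \ref{geometry} and dominated convergence,
\begin{equation}\label{indicator}
\zeta_n\to\zeta\ \text{ in }H\quad\Longrightarrow\quad
\one_{\Omega_{\eps_n}}\zeta_n\to\one_\Omega\zeta\ \text{ in }H.
\end{equation}

\begin{lemma}\label{consistency}
Let $v_n\wto v$ and $\psi_n\wto\psi$ in $H^1(D)$, and suppose that one of the two
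sequences converges strongly. Then
$\langle B_{\eps_n}v_n,\psi_n\rangle\to\langle B_0v,\psi\rangle$.
\end{lemma}

\begin{proof}
The integrals over $\Omega_{\eps_n}$ converge by \eqref{indicator}, Rellich's theorem
and {\bf(N)}. The boundary integral is the sum over $i\ge1$ of
\begin{equation}\label{chart}
\int_{Q_{N-1}}\big(\chi_i\,g(\cdot,v_n)\,\psi_n\big)\circ\phi_{i,\eps_n}\;
j_{i,\eps_n}\,dx',
\end{equation}
where $j_{i,\eps}=J_{N-1}\phi_{i,\eps}$ for $\eps>0$ and $j_{i,0}=\gamma_i$. Integration
along vertical segments gives
$$
\|v_n\circ\phi_{i,\eps_n}-v_n\circ\phi_{i,0}\|_{L^2(Q_{N-1})}
\le\delta_{\eps_n}^{1/2}\|\partial_s(v_n\circ\Phi_i)\|_{L^2(Q_N)}\to0 .
$$
The trace on the fixed surface is compact, so
$v_n\circ\phi_{i,\eps_n}\to v\circ\phi_{i,0}$ in $L^2(Q_{N-1})$. The same holds for
$\psi_n$. Since $g$ is bounded, continuous and Lipschitz in $u$, the factor multiplying
$j_{i,\eps_n}$ in \eqref{chart} converges in $L^1$ to
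$(\chi_i\,g(\cdot,v)\psi)\circ\phi_{i,0}$. By {\bf(F)}, the functions $j_{i,\eps_n}$ are
uniformly bounded and converge to $\gamma_i$ weakly-$*$ in $L^\infty$. Hence we can pass
to the limit in \eqref{chart}.
\end{proof}

\section{The semigroups and their convergence}\label{semigroups}

\subsection{Energy estimates and existence of the attractors}

The constants below are independent of $\eps\in[0,\eps_1]$. For a fixed
$\eps\in(\eps_1,\eps_0]$, \eqref{trace} is the usual trace inequality, so this
subsection applies to it as well, with constants depending on $\eps$.

By \eqref{trace} there is $\lambda>0$ with
$K\int w^2d\nu_\eps\le\frac12\|w\|_{V_\eps}^2+\lambda\|w\|^2$ for $w\in V_\eps$.
Together with {\bf(N)}, this gives
\begin{gather}
\langle B_\eps u-B_\eps v,u-v\rangle\ge\tfrac12\|u-v\|_{V_\eps}^2-\lambda\|u-v\|^2,
\label{monotone}\\
\Big|\int F_\eps(u)\psi\,d\nu_\eps\Big|\le C\|\psi\|_{V_\eps}.\label{bounded}
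\end{gather}
The operator $B_\eps$ is the derivative on $V_\eps$ of the energy
$$
W_\eps(u)=\tfrac12\|u\|_{V_\eps}^2-\int\!\!\int_0^{u}F_\eps(s)\,ds\,d\nu_\eps,
\qquad
\tfrac14\|u\|_{V_\eps}^2-C\le W_\eps(u)\le\|u\|_{V_\eps}^2+C .
$$

\begin{lemma}\label{estimates}
Each $\xi\in H$ determines a unique solution $u$. If $v$ is the solution with datum
$\eta$, then for $t>0$
\begin{gather}
\|u(t)\|^2\le e^{-t}\|\xi\|^2+C,\qquad
\int_0^t\|u\|_{V_\eps}^2\le\|\xi\|^2+Ct,\label{dissipation}\\
\|u(t)-v(t)\|^2+\int_0^t\|u-v\|_{V_\eps}^2\le e^{2\lambda t}\|\xi-\eta\|^2 .
\label{stability}
\end{gather}
The function $W_\eps(u)$ is locally absolutely continuous on $(0,\infty)$, with
derivative $-\|u'\|^2$. If $\|\xi\|\le R$ and $0<\tau<T$, there is $C_1=C_1(R,\tau,T)$
such that $u:[\tau,T]\to H$ is $C_1$-Lipschitz and
\begin{equation}\label{smoothing}
\|u(t)\|_{V_\eps}\le C_1,\qquad|\langle B_\eps u(t),\psi\rangle|\le C_1\|\psi\|
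\qquad\text{for all }t\in[\tau,T],\ \psi\in V_\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=W_\eps+\frac\lambda2\|\cdot\|^2$ on $V_\eps$, and $\varphi=\infty$ elsewhere
in $L^2(\Omega_\eps)$. It is convex by \eqref{monotone}. Its sublevel sets are closed,
bounded and convex in $V_\eps$, so they are closed in $L^2(\Omega_\eps)$. Its only
possible subgradient at $u$ is $B_\eps u+\lambda u$. The theorem on gradient flows
therefore gives $u$ with $u(0)=\xi|_{\Omega_\eps}$, $u'+B_\eps u=0$ a.e., and the stated
derivative of $W_\eps(u)$.

Testing with $u$ and using \eqref{bounded}, we get
$\frac{d}{dt}\|u\|^2+\|u\|_{V_\eps}^2\le C$. This implies \eqref{dissipation}, so $u$ is
a solution. For any two solutions, the chain rule and \eqref{monotone} give
$\frac{d}{dt}\|u-v\|^2+\|u-v\|_{V_\eps}^2\le2\lambda\|u-v\|^2$. This yields
\eqref{stability} and uniqueness.

In the rest of the proof, $C_1$ denotes various constants depending on $R,\tau,T$. By
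\eqref{dissipation}, $\|u(s)\|_{V_\eps}\le C_1$ for some $s\in(0,\tau/2)$. The energy
identity then bounds $\|u(t)\|_{V_\eps}$ for $t\ge s$, and also $\int_s^\infty\|u'\|^2$.
So $u$ is differentiable at some $s'\in(\tau/2,\tau)$ with $\|u'(s')\|\le C_1$. Apply
\eqref{stability} to $u(s'+\cdot)$ and $u(s'+h+\cdot)$, divide by $h^2$ and let
$h\downarrow0$. We find $\|u'(t)\|\le e^{\lambda T}\|u'(s')\|$ for a.e.\ $t\in[\tau,T]$.
This proves the Lipschitz bound, and \eqref{smoothing} for a.e.\ $t$. Finally, on
$[\tau,T]$ the function $u$ is weakly continuous in $V_\eps$ and, by \eqref{trace},
continuous in $L^2(\nu_\eps)$. Thus $\langle B_\eps u(t),\psi\rangle$ is continuous, and
\eqref{smoothing} holds for every $t$.
\end{proof}

\begin{corollary}\label{attractors}
The semigroup $S_\eps$ has an attractor $\A_\eps$ in $V_\eps$, and
\begin{equation}\label{attraction}
\dist_{V_\eps}\big(S_\eps(t)N_R(0),\A_\eps\big)\to0\quad\text{as }t\to\infty,
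\quad\text{for every }R>0.
\end{equation}
Every bounded backward orbit of $S_\eps(1)$ in $H$ lies in $\A_\eps$. There is $R_0$
such that $\A_\eps\subset N_{R_0}(0)$ for $0\le\eps\le\eps_1$.
\end{corollary}

\begin{proof}
By \eqref{stability}, \eqref{smoothing} and Rellich's theorem, $S_\eps(1):H\to H$ is
continuous and takes bounded sets to precompact sets. By \eqref{dissipation}, a ball of
radius $R_0$ independent of $\eps\le\eps_1$ is absorbing. So there is an attractor
$\A_\eps\subset N_{R_0}(0)$ in $L^2(\Omega_\eps)$. From \eqref{monotone},
\eqref{smoothing} and \eqref{stability},
$$
\|S_\eps(1)\xi-S_\eps(1)\eta\|_{V_\eps}^2\le C(R)\|\xi-\eta\|,
\qquad\xi,\eta\in N_R(0).
$$
Therefore $\A_\eps=S_\eps(1)\A_\eps$ is compact in $V_\eps$ and \eqref{attraction} holds.
If $(z_k)$ is a backward orbit in $N_R(0)$, then $z_k\in S_\eps(j)N_R(0)$ for all
$j\ge1$, so $z_k\in\A_\eps$.
\end{proof}

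\subsection{Checking hypothesis [C1]: convergence of the solutions}

\begin{proposition}\label{convergence}
If $\xi_n\wto\xi$ in $H$, then for every $t>0$
$$
\|S_{\eps_n}(t)\xi_n-S_0(t)\xi\|
+\|S_{\eps_n}(t)\xi_n-E_{\eps_n}S_0(t)\xi\|_{V_{\eps_n}}\to0 .
$$
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Let
$u_n(t)=S_{\eps_n}(t)\xi_n$ and $\tilde u_n=P_{\eps_n}u_n$. By Lemma \ref{estimates} and
\eqref{extension}, on each interval $[\tau,T]\subset(0,\infty)$ the $\tilde u_n$ are
uniformly bounded in $H^1(D)$ and uniformly Lipschitz in $H$. By the theorems of Rellich
and Arzel\`a--Ascoli and a diagonal argument, we may assume that, for every $t>0$,
$$
\tilde u_n(t)\to\tilde u(t)\quad\text{strongly in }H\text{ and weakly in }H^1(D).
$$
Let $u=\tilde u|_\Omega$. Then $u_n(t)\to u(t)$ in $H$ by \eqref{indicator}, and
$u\in L^2(0,T;V_0)$ for all $T$ by \eqref{dissipation}, \eqref{extension} and Fatou's
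lemma.

Fix $\psi\in H^1(D)$. By Lemma \ref{consistency}, the functions
$s\mapsto\langle B_{\eps_n}u_n(s),\psi\rangle$ converge pointwise to
$\langle B_0u(s),\psi\rangle$. They are bounded in $L^2(0,t)$ by \eqref{bounded} and
\eqref{dissipation}, so they converge in $L^1(0,t)$. The other two terms of \eqref{weak}
converge by \eqref{indicator}. Thus $u$ satisfies \eqref{weak} with $\eps=0$, and
uniqueness gives $u(t)=S_0(t)\xi$.

It remains to prove convergence in $H^1$. Fix $t>0$, and put $v=(Pu(t))|_D$ and
$w_n=u_n(t)-E_{\eps_n}u(t)$. Then $w_n$ is the restriction to $\Omega_{\eps_n}$ of
$\tilde u_n(t)-v$. The latter converges, strongly in $H$ and weakly in $H^1(D)$, to a
function which vanishes in $\Omega$. Hence $\|w_n\|\to0$ by \eqref{indicator}, and
$\langle B_{\eps_n}v,w_n\rangle\to0$ by Lemma \ref{consistency}. Now \eqref{monotone}
and \eqref{smoothing} give
$$
\tfrac12\|w_n\|_{V_{\eps_n}}^2\le\lambda\|w_n\|^2+C_1\|w_n\|
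-\langle B_{\eps_n}v,w_n\rangle\to0 .\qedhere
$$
\end{proof}

\begin{corollary}\label{uniform}
For all $R,t>0$, as $\eps\to0$,
$$
\sup_{\|\xi\|\le R}\Big(\|S_\eps(t)\xi-S_0(t)\xi\|
+\|S_\eps(t)\xi-E_\eps S_0(t)\xi\|_{V_\eps}\Big)\to0 .
$$
In particular, the maps $T_\eps=S_\eps(1)$ satisfy {\bf[C1]}.
\end{corollary}

\begin{proof}
Given $\eps_n\to0$ and $\|\xi_n\|\le R$, pass to a subsequence with $\xi_n\wto\xi$.
Apply Proposition \ref{convergence} to $\eps_n$ and to the constant sequence $0$, and
use the triangle inequality and $\|E_\eps\|\le\|P\|$. The continuity and compactness of
$T_\eps$ were noted in the proof of Corollary \ref{attractors}.
\end{proof}

\subsection{Checking hypothesis [C2]: linearization of the limit problem}

This subsection involves only the fixed domain $\Omega$. Let $e$ be a hyperbolic
equilibrium and let $L$ be given by \eqref{L}. By the choice of $\lambda$,
\begin{equation}\label{garding}
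\langle Lw,w\rangle\ge\tfrac12\|w\|_{V_0}^2-\lambda\|w\|^2 .
\end{equation}
So $L^2(\Omega)$ has an orthonormal basis of eigenfunctions of $L$, with eigenvalues
$\mu_j\to\infty$, all different from $0$. The operator $\Lambda\xi=e^{-L}(\xi|_\Omega)$
on $H$ is compact, self-adjoint and nonnegative. Its nonzero eigenvalues are the numbers
$e^{-\mu_j}\ne1$.

\begin{lemma}\label{linearization}
The map $T_0=S_0(1)$ satisfies {\bf[C2]} at $e$, with this $\Lambda$ and
$\omega(r)=Cr^{1/N}$.
\end{lemma}

\begin{proof}
Let $q=2+2/N$. Apply the trace inequality $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ to
$|w|^q$, and then use the Gagliardo--Nirenberg inequality with exponent $2q-2=2+4/N$.
This gives
$$
\int|w|^q\,d\nu_0\le C\|w\|_{V_0}\|w\|_{L^{2q-2}(\Omega)}^{q-1}
\le C\|w\|_{V_0}^2\|w\|^{2/N},\qquad w\in V_0 .
$$
Write $|\cdot|_p$ for the $L^p$ norm on $(0,1)\times\overline\Omega$ with the measure
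$dt\,d\nu_0$. Let $u,v$ be the solutions with data $\xi,\eta\in N_r(e)$, and put
$w=u-v$ and $b=|u-e|+|v-e|$. Since $e$ is itself a solution, the last inequality and
\eqref{stability} give
\begin{equation}\label{Lq}
|w|_q\le C\|\xi-\eta\|,\qquad|b|_q\le Cr .
\end{equation}

The function $\zeta(t)=w(t)-e^{-tL}w(0)$ satisfies $\zeta(0)=0$ and
$$
\langle\zeta'+L\zeta,\psi\rangle=\int\mathcal R\psi\,d\nu_0,\qquad
\mathcal R=F_0(u)-F_0(v)-F_0'(e)w .
$$
By {\bf(N)}, $|\mathcal R|\le2K\min\{1,b\}|w|\le2Kb^{1/N}|w|$. Testing with $\zeta$ and
using \eqref{garding} and \eqref{trace}, we obtain
$\frac{d}{dt}\|\zeta\|^2\le2\lambda\|\zeta\|^2+C\int\mathcal R^2d\nu_0$. Since
$q-2=2/N$, the inequalities of Gronwall and H\"older and \eqref{Lq} yield
$$
\|\zeta(1)\|\le C|\mathcal R|_2\le C|b|_q^{1/N}|w|_q\le Cr^{1/N}\|\xi-\eta\| .
$$
This is the assertion, because $\zeta(1)=T_0\xi-T_0\eta-\Lambda(\xi-\eta)$.
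\end{proof}

\section{$E$-continuity of the attractors}\label{continuity}

The attractors were constructed in Corollary \ref{attractors}. We now prove the two
remaining assertions of Theorem \ref{main}.

\subsection{Upper semicontinuity}

For any $t>0$, each point of $\A_\eps$ has the form $S_\eps(t)\xi$ with $\|\xi\|\le R_0$.
Hence
$$
\dist_{V_\eps}(\A_\eps,E_\eps\A_0)\le
\sup_{\|\xi\|\le R_0}\|S_\eps(t)\xi-E_\eps S_0(t)\xi\|_{V_\eps}
+\|P\|\dist_{V_0}\big(S_0(t)N_{R_0}(0),\A_0\big).
$$
Let $\eps\to0$, using Corollary \ref{uniform}, and then let $t\to\infty$, using
\eqref{attraction}. This proves Theorem \ref{main}(i). \qed

\subsection{Lower semicontinuity}

Suppose that all equilibria of \eqref{limit} are hyperbolic. They are then isolated in
$H$. Indeed, if $e$ and $\bar e$ are equilibria, Lemma \ref{linearization} gives
$\|(I-\Lambda)(\bar e-e)\|\le C\|\bar e-e\|^{1+1/N}$, and $I-\Lambda$ is invertible.

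Fix $a\in\A_0$. By invariance there is a solution $z:\R\to\A_0$ with $z(0)=a$. The
energy is bounded on $\A_0$, so $\int_{-\infty}^\infty\|z'\|^2<\infty$. Consequently,
for every $s>0$,
$$
\|S_0(s)z(t)-z(t)\|^2\le s\int_t^{t+s}\|z'\|^2\to0\qquad\text{as }t\to-\infty .
$$
Thus all limit points of $z(t)$ in $H$ as $t\to-\infty$ are equilibria. They form a
nonempty connected set, since $z$ is continuous with values in a compact set. Therefore
$z(t)$ converges in $H$ to a single equilibrium $e$.

By Corollary \ref{uniform} and Lemma \ref{linearization}, Lemma \ref{shadow} applies at
$e$. Let $r$ be the radius it provides, and choose $\tau>0$ with $z(t)\in N_r(e)$ for
$t\le-\tau$. For the backward orbit $z_k=z(k-\tau)$, the lemma gives bounded backward
orbits $(z_k^\eps)$ of $S_\eps(1)$ with $z_0^\eps\to z(-\tau)$ in $H$. By Corollary
\ref{attractors}, $z_0^\eps\in\A_\eps$, and so $S_\eps(\tau)z_0^\eps\in\A_\eps$. Since
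$S_0(\tau)z(-\tau)=a$, Proposition \ref{convergence} shows that
$$
\dist_{V_\eps}(\{E_\eps a\},\A_\eps)\le\|E_\eps a-S_\eps(\tau)z_0^\eps\|_{V_\eps}\to0
\qquad\text{as }\eps\to0 .
$$
The left side is a $\|P\|$-Lipschitz function of $a$ on the compact set
$\A_0\subset V_0$, so the convergence is uniform in $a$. This proves Theorem
\ref{main}(ii). \qed

\end{document}
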